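\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\oldspec}{{\mathcal N}_3}

\title[A short proof of level repulsion]{A short proof of level repulsion for point scatterers on the cubic three-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kurlberg's theorem on level repulsion for a point scatterer on $\R^3/2\pi\Z^3$: for every $\gamma>0$, the proportion of gaps between consecutive new eigenvalues that are smaller than $\epsilon$ is $O_\gamma(\epsilon^{4-\gamma})$. The proof combines Gauss' formula for sums of three squares with one exact identity and one mean square estimate. It needs neither the value distribution of $L$-functions nor a truncation of the spectral equation, and it replaces $\epsilon^{-\gamma}$ by a power of $\log(1/\epsilon)$.
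\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The frequency of small gaps between energy levels is expected to distinguish integrable from chaotic dynamics. Gaps smaller than $\epsilon$ should make up a proportion of order $\epsilon$ for a generic integrable system \cite{BT}, and of order $\epsilon^2$ for a generic chaotic system with time reversal symmetry \cite{BGS}. Such a deficit of small gaps is called level repulsion.

\subsubsection{Point scatterers}
\v{S}eba \cite{Seba} proposed adding a delta potential to an integrable billiard, to obtain a tractable model lying between these two classes. In dimension three, Shigehara and Cheon \cite{SC} observed repulsion numerically. For flat three-tori, Rudnick and Uebersch\"ar \cite{RU} proved that the perturbed levels are displaced by half a mean spacing on average.

\subsubsection{The cubic torus}
For the cubic torus, Kurlberg \cite{K} proved that the proportion of gaps smaller than $\epsilon$ is $O_\gamma(\epsilon^{4-\gamma})$. His proof relies on the large deviation estimates of Granville and Soundararajan \cite{GS} and the moment bounds of Barban \cite{Barban} for $L(1,\chi)$. Recently Lutsko \cite{L} showed that there is a limiting spacing law, and that it gives mass $\asymp\epsilon^5$ to $[0,\epsilon]$. This sharper result implies Kurlberg's bound, but it takes a much longer argument, in which the Green function is compared with a random meromorphic function whose value distribution is then analyzed.

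\subsection{Results}
Our aim is a short and elementary proof of Kurlberg's theorem. We keep his notation.

\subsubsection{The model}
Put $r_3(n):=|\{v\in\Z^3:|v|^2=n\}|$. The Laplacian on $\R^3/2\pi\Z^3$ has spectrum $\oldspec:=\{n\ge0:r_3(n)>0\}$, with multiplicities $r_3(n)$. A point scatterer lowers each multiplicity by one and creates a sequence of \emph{new} eigenvalues. These are the solutions of
\begin{equation}\label{eq:spectral}
G(\lambda):=\sum_{n\in\oldspec}r_3(n)\left(\frac1{n-\lambda}-\frac n{n^2+1}\right)=\frac1\nu,
\end{equation}
where $\nu\ne0$ is a fixed real parameter, or $\nu=\infty$; see \cite{K,RU}. The series converges absolutely for $\lambda\notin\oldspec$, since $\sum_{v\ne0}|v|^{-4}<\infty$.

On each component of $\R\setminus\oldspec$ the function $G$ increases from $-\infty$ to $+\infty$, so each component contains exactly one new eigenvalue. For $m\in\oldspec$, let $\lambda_m$ be the new eigenvalue immediately below $m$, and let $m_+$ be the next element of $\oldspec$. Thus $\lambda_m<m<\lambda_{m_+}$, and the gap around $m$ is
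$$
s_m:=\lambda_{m_+}-\lambda_m .
$$

\subsubsection{Statement of the main result}

\begin{thm}\label{thm:main}
Let $0<\epsilon\le1/2$. For all $x\ge x_0(\epsilon)$ and all $\nu$,
\begin{equation}\label{eq:main}
\frac{|\{m\le x: r_3(m)>0,\ s_m<\epsilon\}|}{|\{m\le x:r_3(m)>0\}|}
\ll\epsilon^4\log^{42}(1/\epsilon),
\end{equation}
with an absolute implied constant. In particular, for every $\gamma>0$ the left side is $O_\gamma(\epsilon^{4-\gamma})$ as $x\to\infty$.
\end{thm}

The last assertion is \cite[Theorem~1]{K}. We have not tried to optimize the exponent $42$. In Appendix~\ref{sec:appendix} we show that the bound $O_\gamma(\epsilon^{4-\gamma})$ also holds when $\epsilon$ is allowed to depend on $x$.

\subsection{Discussion}
The overall plan is Kurlberg's. A small gap at $m$ forces $r_3(m)$ to be small compared with the nearby multiplicities, and this almost always means that a large power of $4$ divides $m$. We simplify both steps.

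For the first step, \cite{K} truncates \eqref{eq:spectral} using a lattice point estimate and a principal value computation, and then applies a root separation lemma from \cite{KR}. We subtract the equations satisfied by the two eigenvalues. This gives an identity in which only one term is negative, and the required inequality can be read off (Lemma~\ref{lem:gap}).

For the second step, we read the class number in Gauss' formula as a count of reduced forms, rather than as an $L$-value. This bounds $r_3(n)$ on both sides by finite sums of periodic functions with periods $O(\sqrt n)$, which is exactly the range of the large sieve. A single mean square estimate (Proposition~\ref{prop:approx}) then controls both small and large values of $r_3(n)$. No higher moments are needed, and there is no reduction to primitive representations or fundamental discriminants. The only arithmetic results quoted in the proof are Gauss' formula, from which \cite{K} also starts, and Mertens' estimate.

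The idea of approximating class numbers by periodic functions goes back to Chowla and Erd\H{o}s \cite{CE}, and Barban \cite{Barban} applied the large sieve to their moments. The closest precedent for Proposition~\ref{prop:approx} is \cite[Lemma~3.1]{L}. There a periodic approximation to $r_3(n)/\sqrt n$ is also expanded in Gauss sums, and the same size of mean square error is deduced from the asymptotic formula for $\sum r_3(n)^2$ of Choi, Kumchev and Osburn \cite{CKO}. We need $r_3(n)$ only up to a constant factor, and so can do without that formula.

\section{Number theoretic background}

We write $e(u):=e^{2\pi iu}$. Implied constants are absolute unless a subscript indicates otherwise. For integers $a\ge1$ and $n$, and real $A\ge1$, put
$$
\rho_a(n):=|\{b\bmod a: b^2+n\equiv0\bmod a\}|,\qquad
S_A(n):=\sum_{1\le a\le A}\rho_a(n).
$$

\subsection{Sums of three squares and reduced forms}
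Let $n\ge1$. The reduced positive binary quadratic forms of discriminant $-4n$, primitive or not, are the integral forms $aX^2+2bXY+cY^2$ with
$$
ac-b^2=n,\qquad -a<2b\le a\le c,\qquad b\ge0\ \text{ if }a=c .
$$
The Hurwitz class number $H(4n)$ counts these forms, with weight $1/2$ for multiples of $X^2+Y^2$, weight $1/3$ for multiples of $X^2+XY+Y^2$, and weight $1$ otherwise. Gauss' formula states that
\begin{equation}\label{eq:gauss}
r_3(n)=\begin{cases}
12H(4n)&\text{if }n\equiv1,2\bmod4,\\
6H(4n)&\text{if }n\equiv3\bmod8,\\
0&\text{if }n\equiv7\bmod8,\\
r_3(n/4)&\text{if }n\equiv0\bmod4;
\end{cases}
\end{equation}
see for example \cite[Theorem~1.4 and Lemma~2.5]{Mortenson}.

\begin{lem}\label{lem:forms}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] If $A^2\ge4n/3$, then $r_3(n)\le12S_A(n)$.
\item[(ii)] If $A^2<n$, $n\in\oldspec$ and $4\nmid n$, then $r_3(n)\ge6S_A(n)$.
\end{enumerate}
\end{lem}

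\begin{proof}
(i) Doubling a reduced form shows that $H(4n)\le H(16n)$, so \eqref{eq:gauss} gives $r_3(n)\le12H(4n)$ for all $n\ge1$. A reduced form satisfies $a\mid b^2+n$ and $n\ge3a^2/4$, and it is determined by $a$ and $b\bmod a$. Hence $H(4n)\le S_A(n)$.

(ii) If $a\le A$, $-a<2b\le a$ and $a\mid b^2+n$, then $c:=(b^2+n)/a>a$. The resulting form is reduced and has weight $1$. Hence $H(4n)\ge S_A(n)$, and \eqref{eq:gauss} applies.
\end{proof}

\subsection{A mean square estimate for $S_A(n)$}
Given an integer $y\ge2$, put $Q:=y!$ and
$$
V:=\frac Q{\phi(Q)}=\prod_{p\le y}\Big(1-\frac1p\Big)^{-1}.
$$
Mertens' estimate says that $V\asymp\log y$. We write $S_A=M_A+E_A$, where
$$
M_A(n):=\sum_{1\le a\le A}\rho_{\gcd(a,Q)}(n).
$$

\begin{prop}\label{prop:approx}
If $A\ge Q$, then $A/V\ll M_A(n)\le AV^{20}$ for every $n$, and
\begin{equation}\label{eq:error}
\sum_{1\le n\le2A^2}|E_A(n)|\ll A^3/\sqrt y .
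\end{equation}
\end{prop}

\begin{proof}
Detecting the congruence with additive characters, and putting fractions in lowest terms, gives
\begin{equation}\label{eq:fourier}
\rho_a(n)=\sum_{q\mid a}\ \sum_{\substack{t\bmod q\\(t,q)=1}}g(t/q)\,e(tn/q),
\qquad g(t/q):=\frac1q\sum_{b\bmod q}e(tb^2/q).
\end{equation}
The coefficients do not depend on $a$, and they satisfy
\begin{equation}\label{eq:gausssum}
|g(t/q)|^2=\frac1{q^2}\sum_{h\bmod q}e(th^2/q)\sum_{b\bmod q}e(2thb/q)\le\frac2q,
\end{equation}
since the inner sum vanishes unless $q\mid2h$.

\emph{The main term.} Each $a$ coprime to $Q$ contributes $\rho_1(n)=1$, so
\begin{equation}\label{eq:lower}
M_A(n)\ge|\{1\le a\le A:(a,Q)=1\}|\ge\lfloor A/Q\rfloor\,\phi(Q)\ge\frac A{2V}.
\end{equation}
For the upper bound, note that $\rho_a(n)$ is multiplicative in $a$ and that $\rho_p(n)\le2$. Also $\rho_{p^j}(n)\le\sum_{i=0}^j\sqrt{2p^i}\le5p^{j/2}$, by \eqref{eq:fourier} and \eqref{eq:gausssum}. Therefore
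$$
\frac{M_A(n)}A\le\sum_{d\mid Q}\frac{\rho_d(n)}d
\le\prod_{p\le y}\Big(1+\frac2p+\sum_{j\ge2}\frac5{p^{j/2}}\Big)
\le\prod_{p\le y}\Big(1+\frac{20}p\Big)\le V^{20}.
$$

\emph{The error term.} Subtracting $\rho_{\gcd(a,Q)}$ from $\rho_a$ removes exactly the terms of \eqref{eq:fourier} with $q\mid Q$. Thus
$$
E_A(n)=\sum_{\substack{q\le A\\q\nmid Q}}\ \sum_{\substack{t\bmod q\\(t,q)=1}}\lfloor A/q\rfloor\,g(t/q)\,e(tn/q).
$$
Every $q$ here exceeds $y$. By \eqref{eq:gausssum}, the squared moduli of the coefficients add up to at most $\sum_{q>y}2A^2/q^2\le2A^2/y$.

We finish with a standard proof of the large sieve inequality (cf.\ \cite{Montgomery}). The function $w(u):=(\sin(\pi u)/\pi u)^2$ has Fourier transform $\max(0,1-|\xi|)$. With $N:=4A^2$, Poisson summation shows that $\sum_{n\in\Z}w(n/N)e(n\theta)$ equals $N$ if $\theta=0$, and vanishes if $\theta$ is at distance at least $1/N$ from $\Z$. Distinct frequencies $t/q$ of $E_A$ are at least $1/A^2$ apart modulo $1$, so they are orthogonal for the weight $w(n/N)$. As $w\ge0$ everywhere and $w\gg1$ on $[0,1/2]$,
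$$
\sum_{1\le n\le2A^2}|E_A(n)|^2\ll\sum_{n\in\Z}w(n/N)|E_A(n)|^2\le N\cdot\frac{2A^2}y=\frac{8A^4}y .
$$
Now \eqref{eq:error} follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first bound a gap from below in terms of the multiplicities. Put
$$
B(m):=\sum_{\substack{k\ge0\\k\ne m}}\frac{r_3(k)}{(k-m)^2}.
$$

\begin{lem}\label{lem:gap}
If $m\in\oldspec$ and $s_m\le1/2$, then $r_3(m)\le s_m^2B(m)$.
\end{lem}

\begin{proof}
Write $\lambda=\lambda_m$ and $\mu=\lambda_{m_+}$. Dividing $G(\mu)-G(\lambda)=0$ by $\mu-\lambda$ and isolating the term at $m$, we get
$$
\frac{r_3(m)}{(m-\lambda)(\mu-m)}=\sum_{k\ne m}\frac{r_3(k)}{(k-\lambda)(k-\mu)} .
$$
The positive numbers $m-\lambda$ and $\mu-m$ have sum $s_m$, so the left side is at least $4r_3(m)/s_m^2$. Both numbers are at most $1/2$, so $(k-\lambda)(k-\mu)\ge(k-m)^2/4$ for $k\ne m$. The right side is therefore at most $4B(m)$.
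\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $y:=\lceil\epsilon^{-8}\rceil$, so that $1/\sqrt y\le\epsilon^4$ and $V\ll\log(1/\epsilon)$. We will show that for $x\ge2Q^2\epsilon^{-4}$,
\begin{equation}\label{eq:dyadic}
|\{m\in\oldspec\cap(x/2,x]:s_m<\epsilon\}|\ll\epsilon^4V^{42}x .
\end{equation}
This suffices. Indeed, summing over dyadic intervals bounds the numerator in \eqref{eq:main} by $O(\epsilon^4V^{42}x)+O_\epsilon(1)$. The denominator is $\gg x$, since $\oldspec$ contains every positive $m\equiv1\bmod4$.

Write $m\in\oldspec\cap(x/2,x]$ as $m=4^ln$ with $4\nmid n$. For any $T>0$,
\begin{equation}\label{eq:fours}
\text{at most $x/T$ of these $m$ have $4^l\ge T$,}
\end{equation}
because all such $m$ are multiples of the least power of $4$ that is at least $T$. In particular we may assume that $4^l<\epsilon^{-4}$.

\emph{Lower bound for $r_3(m)$.} Fix $l$ and take $A:=2^{-l}\sqrt{x/2}$. Then $A\ge Q$ and $A^2<n\le2A^2$. If $|E_A(n)|\le M_A(n)/2$, then Lemma~\ref{lem:forms}(ii) and Proposition~\ref{prop:approx} give
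\begin{equation}\label{eq:r3lower}
r_3(m)=r_3(n)\ge3M_A(n)\gg2^{-l}\sqrt x/V .
\end{equation}
Otherwise $|E_A(n)|\gg A/V$, and by \eqref{eq:error} this happens for $O(\epsilon^4VA^2)=O(4^{-l}\epsilon^4Vx)$ values of $n$. Summing over $l$, we see that \eqref{eq:r3lower} holds for all but $O(\epsilon^4Vx)$ of our $m$.

\emph{Upper bound for $B(m)$.} Now take $A:=2\sqrt x$. For $1\le k\le2x$, Lemma~\ref{lem:forms}(i) and Proposition~\ref{prop:approx} give $r_3(k)\ll V^{20}\sqrt x+|E_A(k)|$. The terms with $k=0$ or $k>2x$ contribute at most $1+4\sum_{v\ne0}|v|^{-4}\ll1$ to $B(m)$. Hence
$$
B(m)\ll V^{20}\sqrt x+D(m),\qquad
D(m):=\sum_{\substack{1\le k\le2x\\k\ne m}}\frac{|E_A(k)|}{(k-m)^2}.
$$
By \eqref{eq:error} we have $\sum_mD(m)\ll\sum_{1\le k\le2x}|E_A(k)|\ll\epsilon^4x^{3/2}$. So for all but $O(\epsilon^4x)$ of our $m$ we have $D(m)\le\sqrt x$, and then
\begin{equation}\label{eq:Bupper}
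B(m)\ll V^{20}\sqrt x .
\end{equation}

\emph{Conclusion.} If $s_m<\epsilon$ and both \eqref{eq:r3lower} and \eqref{eq:Bupper} hold, then Lemma~\ref{lem:gap} gives $2^{-l}/V\ll\epsilon^2V^{20}$, that is, $4^l\gg\epsilon^{-4}V^{-42}$. By \eqref{eq:fours} there are $O(\epsilon^4V^{42}x)$ such $m$. This proves \eqref{eq:dyadic}.
\end{proof}

\appendix
\section{Uniformity in $x$ and $\epsilon$}\label{sec:appendix}

Theorem~\ref{thm:main} takes $x$ large in terms of $\epsilon$. Two further classical results, not used above, remove this restriction.

The first is Buchstab's estimate \cite[Theorem~III.6.4]{Tenenbaum}. For $y\ge2$ and $A\ge y^2$, the number of positive integers $a\le A$ with no prime factor $p\le y$ is
$$
\frac A{\log y}\left(\omega\Big(\frac{\log A}{\log y}\Big)+O\Big(\frac1{\log y}\Big)\right),
$$
where Buchstab's function satisfies $\omega\ge1/2$. The second is the pair of pointwise bounds, valid for $n\ge1$ and every $\eta>0$,
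\begin{equation}\label{eq:siegel}
r_3(n)\ll_\eta n^{1/2+\eta},\qquad
r_3(n)\gg_\eta n^{1/2-\eta}\quad\text{if }n\in\oldspec,\ 4\nmid n .
\end{equation}
The lower bound comes from Siegel's theorem \cite{Siegel} and is ineffective; see the introduction of \cite{BRS} for both bounds.

\begin{prop}
For every $\gamma>0$, the left side of \eqref{eq:main} is $O_\gamma(\epsilon^{4-\gamma})$, uniformly for $x\ge1$, $0<\epsilon\le1/2$ and all $\nu$.
\end{prop}

\begin{proof}
We may assume that $\epsilon$ is smaller than a suitable absolute constant. Lemma~\ref{lem:gap} gives $s_0\gg1$, so $m=0$ is not counted. By dyadic summation it is enough to bound the left side of \eqref{eq:dyadic} by $O_\gamma(\epsilon^{4-\gamma}x)$ for every $x\ge1$.

Suppose first that $x\ge\epsilon^{-41}$. The hypothesis $A\ge Q$ in Proposition~\ref{prop:approx} was used only in \eqref{eq:lower}. As $y=\lceil\epsilon^{-8}\rceil$ is large, Buchstab's estimate gives $M_A(n)\gg A/V$ already for $A\ge y^2$. Each $A$ used in Section~\ref{sec:proof} satisfies $A\ge\epsilon^2\sqrt{x/2}\ge4\epsilon^{-16}\ge y^2$, so \eqref{eq:dyadic} holds with the same proof.

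Now suppose that $x<\epsilon^{-41}$. For $m=4^ln\in\oldspec\cap(x/2,x]$ with $4\nmid n$, the bounds \eqref{eq:siegel} give $r_3(m)\gg_\eta2^{-l}x^{1/2-\eta}$ and $B(m)\ll_\eta x^{1/2+\eta}$. If $s_m<\epsilon$, then Lemma~\ref{lem:gap} yields
$$
4^l\gg_\eta\epsilon^{-4}x^{-4\eta}\ge\epsilon^{-4+164\eta}.
$$
Take $\eta=\gamma/164$ and apply \eqref{eq:fours}.
\end{proof}

\end{document}
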